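\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Ot}{\widetilde O}
\title{A Simpler Algorithm for EF1 Allocations\\ under Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of dividing indivisible goods among agents with budgets and additive valuations so that no agent envies, by more than one good, an affordable subset of another bundle or of the unallocated goods (EF1). Hu, Mei, and Zhang recently proved that such an allocation can be computed in strongly polynomial time, with $\Ot(n^2m^4)$ arithmetic operations for $n$ agents and $m$ goods. We give a short, self-contained proof of this theorem.

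Each agent is given at most $m(m+1)$ positive utility levels in advance and changes its bundle only to reach a higher one. This single rule replaces the separate kinds of updates in earlier algorithms, and it bounds the number of updates by construction. The only optimization needed is knapsack up to half the value of one item. Sorting and binary search achieve this, so no approximation scheme is required. A small variation lowers the running time to $\Ot(n^2m^3)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In fair division under budget constraints, goods have sizes, and an agent can only take a bundle whose size is within its budget. Goods that nobody takes go to the \emph{charity}. An allocation is envy-free up to one good (EF1) if, whenever an agent can afford a nonempty subset of another bundle or of the charity, that subset without its best good is worth no more to the agent than its own bundle.

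Wu, Li, and Gan~\cite{WLG} introduced this model. For identical valuations, polynomial-time algorithms were found for $1/2$-approximate EF1~\cite{GLW} and for envy-freeness up to two goods~\cite{BKSS1}. For arbitrary additive valuations, Barman et al.~\cite{BKSS2} obtained a condition stronger than EF1 in pseudo-polynomial time. Hu, Mei, and Zhang~\cite{HMZ} then showed that exact EF1 is attainable in polynomial time. Their main theorem gives a strongly polynomial algorithm with $\Ot(n^2m^4)$ operations. Lim and Teh~\cite{LT}, building on an earlier version of~\cite{HMZ}, obtain $O(n^2m^5)$ operations and let sizes depend on the agent.

These are the two proofs known to us. Both distinguish \emph{ordinary} updates, which multiply a utility by a fixed factor, from \emph{repairs}, whose gain can be arbitrarily small. The two kinds have separate tests and separate counting arguments. The $\Ot(n^2m^4)$ bound also rests on the nearly quadratic knapsack approximation scheme of Chen et al.~\cite{CLMZ}, which must be adapted to return a set of items~\cite[Appendix~A]{HMZ}. We show that neither the distinction nor the approximation scheme is needed.

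\subsection{Contributions}

\begin{itemize}[leftmargin=*,itemsep=3pt,topsep=3pt]
\item \textbf{A simpler proof (Theorems~\ref{thm:correct} and~\ref{thm:time}).} An algorithm with one test and one kind of update computes an EF1 allocation for arbitrary budgets and additive valuations. It is strongly polynomial and meets the arithmetic and bit bounds of~\cite{HMZ}. The proof has three elementary lemmas. Its only outside ingredient is the greedy solution of fractional knapsack.
\item \textbf{A faster variant (Theorem~\ref{thm:fast}).} With a small change, $\Ot(n^2m^3)$ operations suffice.
\item \textbf{The value left in charity (Theorem~\ref{thm:charity}).} Theorem~3.2 of~\cite{HMZ} also records a multiplicative bound on envy towards the charity, for use in a welfare application. This bound plays no part in our proof of EF1. For completeness we recover it in $\Ot(n^2m^4)$ operations, using only the textbook knapsack dynamic program.
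\end{itemize}

\subsection{Technical overview}

\paragraph{One test for fairness and progress.}
Let $Y$ be a set that an agent can afford. Consider the interval from the value of $Y$ without its best item to the value of $Y$ without its worst item. EF1 asks that the agent's utility reach the left end of this interval. Our proof cuts the interval in half. On one hand, there is a fixed set of $O(m^2)$ \emph{levels} that meets the left half for every $Y$. On the other hand, from any nonempty set $T$ we can offer the agent an affordable proper subset whose value reaches the midpoint for every affordable $Y\subseteq T$.

Consequently, either the offer lifts the agent to a new level, or the agent is already EF1 towards $T$. Starting from the charity, we replace $T$ by such offers until none lifts anybody, and give the last one to the agent for whom it was made. Every update uses up a level. Multiplicative progress never enters, so there is no need to measure the attainable utilities on a logarithmic scale.

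\paragraph{Knapsack up to half an item.}
The greedy knapsack solution can lose a whole item, which leaves no room for a level. To halve the loss, call an item large if it has more than half the maximum value, and fix the number of large items to be packed. Rounding a fractional optimum then drops one small item or exchanges two large ones. Either change costs at most half the maximum value.

\subsection{Related work}

\paragraph{Exchanges with the charity.}
EF1 goes back to Lipton et al.~\cite{LMMS} and Budish~\cite{Bud}. Trading a bundle for a minimal envied subset of the charity is due to Chaudhury et al.~\cite{CKMS}, and Barman et al.~\cite{BKSS2} carried it over to budgets. From Hu et al.~\cite{HMZ} we take the deletion of a least valuable item and the observation that the good removed in EF1 can absorb a knapsack error. Visiting each agent once, and counting repairs by sums of consecutive values, appear in Lim and Teh~\cite{LT} and in the current version of~\cite{HMZ}. In particular, the sliding window in Lemma~\ref{lem:levels} is the argument of~\cite[Lemma~4.2]{HMZ}. Those papers use window sums only to analyze repairs. Our contribution is to apply them to every comparison set, add their midpoints, and make the resulting levels the algorithm's only test.

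\paragraph{Knapsack relaxations.}
Lemma~\ref{lem:half} is assembled from known techniques. Caprara et al.~\cite{CKPP} round the linear relaxation of knapsack with a cardinality constraint. Bienstock and McClosky~\cite{BM} strengthen knapsack relaxations by fixing how many items are taken from each of the top value classes. Walking between two optima of a Lagrangian relaxation until the budget is crossed is the method of Ravi and Goemans~\cite{RG}. We prove the statement we need in full.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives the algorithm, proves EF1, and bounds the number of updates. Sections~\ref{sec:half} and~\ref{sec:impl} bound the running time, which completes the proof of the main theorem. Sections~\ref{sec:fast} and~\ref{sec:charity} contain the two supplements.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of~\cite{HMZ}. There are agents $N=\{1,\ldots,n\}$ and a set $M$ of $m\ge1$ items. The input consists of rational sizes $s(g)>0$, budgets $B_i\ge0$, and values $v_i(g)\ge0$. Its binary length is $|I|$. Sizes and values extend additively to sets. A set $Y$ is \emph{feasible} for $i$ if $s(Y)\le B_i$, and $\OPT_i(D)$ is the largest value to $i$ of a feasible subset of $D$. The notation $\Ot$ hides factors polylogarithmic in $n$ and $m$.

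An \emph{allocation} consists of disjoint bundles $X_1,\ldots,X_n\subseteq M$, with $X_i$ feasible for $i$. The \emph{utility} of $i$ is $u_i=v_i(X_i)$, and the charity is $C=M\setminus\bigcup_iX_i$. Both always refer to the current allocation. For nonempty $Y\subseteq M$, put
\[
f_i(Y)=v_i(Y)-\max_{g\in Y}v_i(g),\qquad
r_i(Y)=\max_{g\in Y}v_i(g)-\min_{g\in Y}v_i(g).
\]
Thus $f_i(Y)$ is the value of $Y$ without its best item, and $f_i(Y)+r_i(Y)$ is its value without its worst item.

\begin{definition}[EF1 under budget constraints]
Agent $i$ is \emph{EF1 towards} a set $D$ if $u_i\ge f_i(Y)$ for every nonempty $Y\subseteq D$ that is feasible for $i$. An allocation is \emph{EF1} if each agent has this property towards all other bundles and towards $C$.
\end{definition}

Being EF1 towards $D$ is preserved when $D$ shrinks or $u_i$ grows.

\section{An algorithm for EF1 allocations}\label{sec:alg}

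\subsection{A sufficient condition for EF1}

Fix an agent $i$ and list its item values as $a_1\le\cdots\le a_m$. A \emph{window sum} is a sum of consecutive entries of this list, the empty sum $0$ included. The window sums divide the interval $[0,v_i(M)]$ into at most $m(m+1)/2$ \emph{gaps}. The \emph{levels} of $i$ are the window sums and the midpoints of the gaps. At most $m(m+1)$ levels are positive.

\begin{lemma}[Spacing of levels]\label{lem:levels}
For every nonempty $Y\subseteq M$, some level $\theta$ of agent $i$ satisfies
\[
f_i(Y)\le\theta\le f_i(Y)+r_i(Y)/2.
\]
\end{lemma}
\begin{proof}
We may assume that $f_i(Y)$ is not a window sum, so $d=|Y|-1\ge1$. Let $p$ and $q$ be the first and last positions of items of $Y$ in the list. Slide a window of $d$ entries from the left end of $a_p,\ldots,a_q$ to the right end. Since $f_i(Y)$ is a sum of $d$ of these entries, the window sum starts below $f_i(Y)$ and ends above it. Each step raises the sum by at most $a_q-a_p=r_i(Y)$. The gap containing $f_i(Y)$ therefore has length at most $r_i(Y)$. Take its midpoint if that is at least $f_i(Y)$, and its right end otherwise.
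\end{proof}

For nonempty $T\subseteq M$, define the \emph{offer} $K_i(T)$ as follows. If $T$ is feasible for $i$, the offer is $T$ without an item of least value to $i$. Otherwise it is any feasible $Z\subseteq T$ such that
\begin{equation}\label{eq:half}
v_i(Z)\ge v_i(Y)-\tfrac12\max_{g\in Y}v_i(g)
\qquad\text{for every nonempty feasible }Y\subseteq T.
\end{equation}
An optimal knapsack solution qualifies, and Section~\ref{sec:time} finds a suitable $Z$ quickly. In both cases the offer is a feasible \emph{proper} subset of $T$. We also set $K_i(\varnothing)=\varnothing$. Agent $i$ \emph{accepts} the offer if one of its levels $\theta$ satisfies
\[
u_i<\theta\le v_i(K_i(T)).
\]
An empty offer is never accepted.

\begin{lemma}[Rejection certifies EF1]\label{lem:reject}
If agent $i$ does not accept $K_i(T)$, then $i$ is EF1 towards $T$.
\end{lemma}
\begin{proof}
Let $Y\subseteq T$ be nonempty and feasible for $i$. If $T$ is feasible, the offer contains all of $Y$ except possibly a worst item of $Y$, so it is worth at least $f_i(Y)+r_i(Y)$. Otherwise, by~\eqref{eq:half}, it is worth at least $f_i(Y)+\frac12\max_{g\in Y}v_i(g)\ge f_i(Y)+r_i(Y)/2$. In both cases Lemma~\ref{lem:levels} gives a level $\theta$ with $f_i(Y)\le\theta\le v_i(K_i(T))$. The offer is not accepted, so $u_i\ge\theta\ge f_i(Y)$.
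\end{proof}

\subsection{The allocation algorithm}

We call one execution of Step~2 below a \emph{scan}, and one replacement of a bundle an \emph{update}.

\begin{algorithm}[H]
\caption{Computing an EF1 allocation by raising levels}\label{alg:main}
\begin{enumerate}[leftmargin=*,label=\arabic*.,itemsep=3pt,parsep=0pt,topsep=6pt]
\item Start with all bundles empty.
\item Set $T\leftarrow C$. For $i=1,\ldots,n$ in turn:\\
\hspace*{1.5em}while $i$ accepts $K_i(T)$, set $T\leftarrow K_i(T)$ and $k\leftarrow i$.
\item If no offer was accepted in this scan, stop. Otherwise return $X_k$ to the charity, set $X_k\leftarrow T$, and go to Step~2.
\end{enumerate}
\end{algorithm}

\subsection{Correctness}

\begin{theorem}[Correctness]\label{thm:correct}
Algorithm~\ref{alg:main} stops after at most $nm(m+1)$ updates, and its final allocation is EF1.
\end{theorem}
\begin{proof}
A scan is finite because every accepted offer shrinks $T$. An update gives agent $k$ a feasible subset of the charity that it has accepted. This raises $u_k$ to or past a positive level that it had not reached, and it leaves the other utilities unchanged. Hence utilities never fall, and each agent receives at most $m(m+1)$ updates.

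Each agent's turn ends with a rejection, and afterwards $T$ only shrinks. By Lemma~\ref{lem:reject}, all agents are EF1 towards the set $T$ with which a scan ends, and they remain so as utilities grow. Every nonempty bundle is such a set. So is the final charity, because the last scan ends with $T=C$.
\end{proof}

This already gives a polynomial-time algorithm. The textbook approximation scheme~\cite[Section~8.2]{Vaz} finds a feasible subset of $T$ worth at least $(1-\frac1{2m})\OPT_i(T)$ in $O(m^4)$ operations. That subset satisfies~\eqref{eq:half} because $v_i(Y)\le m\max_{g\in Y}v_i(g)$. The next section obtains~\eqref{eq:half} directly and faster.

\section{Running time}\label{sec:time}

\begin{theorem}[Strongly polynomial running time]\label{thm:time}
Algorithm~\ref{alg:main} can be implemented with $\Ot(n^2m^4)$ arithmetic operations on integers of $O(|I|)$ bits. It is therefore strongly polynomial and takes $\Ot(n^2m^4|I|^2)$ bit operations.
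\end{theorem}

\subsection{Knapsack up to half an item}\label{sec:half}

Fix an agent and omit its index. For $\lambda\ge0$, put $w_\lambda(g)=v(g)-\lambda s(g)$. The \emph{breakpoints} are the numbers $\lambda>0$ at which $w_\lambda(g)$ or $w_\lambda(g)-w_\lambda(h)$ changes sign for some $g,h\in M$. There are $O(m^2)$ of them, and we sort them once in advance. We identify sets with their indicator vectors and extend $v$, $s$, and $w_\lambda$ linearly.

\begin{lemma}[Half an item]\label{lem:half}
Given $t\ge0$ and a set $E$ of items of value at most $t$, a feasible $Z\subseteq E$ with $v(Z)\ge\OPT(E)-t/2$ can be found in $\Ot(m)$ operations.
\end{lemma}
\begin{proof}
Call an item of $E$ \emph{large} if its value exceeds $t/2$, and \emph{small} otherwise. For $x\in[0,1]^E$, let $c(x)$ be the sum of $x_g$ over the large items.

\smallskip\noindent\emph{Fixing the number of large items.}
Filling the budget in decreasing order of $v(g)/s(g)$ gives a vector $x^*$, with at most one fractional coordinate, that maximizes $v(x)$ over $x\in[0,1]^E$ with $s(x)\le B$~\cite{Dan}. Every point on the segment from an optimal feasible subset of $E$ to $x^*$ has size at most $B$ and value at least $\OPT(E)$. Along this segment, $c$ moves from an integer to $c(x^*)$. So for some $\ell\in\{\lfloor c(x^*)\rfloor,\lceil c(x^*)\rceil\}$, the polytope $P=\{x\in[0,1]^E:c(x)=\ell\}$ contains a point $y$ with
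\[
s(y)\le B,\qquad v(y)\ge\OPT(E).
\]
We run the following procedure for both values of $\ell$ and keep the better output. The output is always feasible, and we bound its value for the correct $\ell$.

\smallskip\noindent\emph{Searching for a multiplier.}
To maximize $w_\lambda$ over $P$, take the $\ell$ large items of greatest $w_\lambda$, with ties broken by a fixed order, and the small items with $w_\lambda>0$. This set is constant on each of the open intervals into which the breakpoints cut $(0,\infty)$. Call these sets $S_0,\ldots,S_J$ from left to right. Each can be computed by one sort, and by continuity it is also a maximizer at the endpoints of its interval. Letting $\lambda\to0$ and $\lambda\to\infty$ shows that $S_0$ maximizes $v$ and $S_J$ minimizes $s$ over $P$.

If $S_0$ is feasible, output it; then $v(S_0)\ge v(y)$. If $S_J$ is infeasible, then $\ell$ is not the correct value, and we output $\varnothing$. Otherwise, binary search finds an index $j$ with $S_{j-1}$ infeasible and $S_j$ feasible, using logarithmically many sorts.

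\smallskip\noindent\emph{Crossing the budget.}
Both $S_{j-1}$ and $S_j$ maximize $w_\lambda$ at the breakpoint $\lambda$ between their intervals. Hence, among the items on which they differ, the small ones have $w_\lambda=0$ and the large ones all have the same $w_\lambda$. Transform $S_j$ into $S_{j-1}$ in at most $m$ steps, each of which adds or removes one of these small items or exchanges two of these large items. Every step stays in $P$, preserves $w_\lambda$, and changes $v$ by at most $t/2$. Some step leads from a feasible set $Z$ to an infeasible set $Z'$. Output $Z$. Since $Z'$ maximizes $w_\lambda$ and $s(y)\le B<s(Z')$,
\[
\OPT(E)\le v(y)=w_\lambda(y)+\lambda s(y)\le w_\lambda(Z')+\lambda s(Z')=v(Z')\le v(Z)+t/2.\qedhere
\]
\end{proof}

\subsection{Implementation and bit complexity}\label{sec:impl}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Computing and sorting all levels and breakpoints takes $\Ot(nm^2)$ operations. An acceptance test is then a binary search among the levels.

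To compute $K_i(T)$ for an infeasible $T$, let $t$ range over the values of the items of $T$, apply Lemma~\ref{lem:half} to $E=\{g\in T:v_i(g)\le t\}$, and keep the best output. For each $Y$, the choice $t=\max_{g\in Y}v_i(g)$ proves~\eqref{eq:half}. This costs $\Ot(m^2)$ operations. It happens at most once in an agent's turn, since $T$ is feasible for the agent after an acceptance. The turn has at most $m$ other offers, each costing $O(m)$. A scan thus takes $\Ot(nm^2)$ operations, and by Theorem~\ref{thm:correct} there are $O(nm^2)$ scans.

Multiplying all input numbers by the product of their denominators makes them integers of $O(|I|)$ bits. Apart from counters, every number we use arises by a constant number of arithmetic operations from sums of at most $m$ of these integers. This includes the levels, the coordinates of $x^*$, the breakpoints, a point $\lambda$ inside each interval, and the numbers $w_\lambda(g)$ at such a point. All numerators and denominators therefore have $O(|I|)$ bits, and each operation costs $O(|I|^2)$ bit operations.
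\end{proof}

\subsection{Saving a factor of \texorpdfstring{$m$}{m}}\label{sec:fast}

\begin{theorem}[A faster variant]\label{thm:fast}
An EF1 allocation can be computed with $\Ot(n^2m^3)$ arithmetic operations on integers of $O(|I|)$ bits.
\end{theorem}
\begin{proof}
Define the levels by cutting each gap into four equal parts. This at most doubles their number, and Lemma~\ref{lem:levels} holds with $r_i(Y)/4$ in place of $r_i(Y)/2$. Lemma~\ref{lem:reject} then needs~\eqref{eq:half} only with $\frac34$ in place of $\frac12$.

For an infeasible $T$, let $g_0$ be a most valuable item of $T$ that is feasible on its own, and put $t_0=v_i(g_0)$. If there is no such item or $t_0=0$, offer $\varnothing$. Otherwise apply Lemma~\ref{lem:half} as above, but only for the logarithmically many numbers $t=(2/3)^jt_0\ge t_0/m$ with $j=0,1,\ldots$. Offer the best of the outputs and $\{g_0\}$. Consider a feasible $Y\subseteq T$ whose best item has value $b$, so that $b\le t_0$. If $b<t_0/m$, then $v_i(g_0)>v_i(Y)$. Otherwise the least $t\ge b$ that we tried has $2t/3<b$, so the offer is worth at least $v_i(Y)-t/2\ge v_i(Y)-3b/4$.

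This offer costs $\Ot(m)$ operations. The other offers in a turn delete items in increasing order of value, so after one sort they cost $\Ot(m)$ together. Each of the $O(nm^2)$ scans now takes $\Ot(nm)$ operations. The factors $(2/3)^j$ add only $O(\log m)$ bits to the numbers involved.
\end{proof}

As in Lim and Teh~\cite{LT}, no step relates feasibility for one agent to feasibility for another. The same proofs therefore apply when each agent has its own item sizes.

\section{Bounding the value left in charity}\label{sec:charity}

Besides being EF1, the allocation in~\cite[Theorem~3.2]{HMZ} satisfies $u_i\ge(1-\frac1{2m})^2\OPT_i(C)$ for all $i$. The next theorem implies this inequality, since $(1-\frac1{2m})^2(1+\frac1m)\le1$.

\begin{theorem}[EF1 with a charity bound]\label{thm:charity}
Within the bounds of Theorem~\ref{thm:time}, one can compute an EF1 allocation with $\OPT_i(C)\le(1+1/m)u_i$ for every agent $i$.
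\end{theorem}
\begin{proof}
When Algorithm~\ref{alg:main} stops, all agents are EF1 towards every subset of $C$. We may therefore replace a bundle $X_k$ by any feasible $Z\subseteq C$ with $v_k(Z)>u_k$ and resume at Step~2. Such a \emph{transfer} leaves the proof of Theorem~\ref{thm:correct} intact and adds one scan to the count. Put $\varepsilon=1/(3m)$. Each time the algorithm stops, search for a transfer as follows.

If some agent $k$ can afford a single item of $C$ worth more than $u_k$, transfer that item. This happens at most $m$ times per agent. Otherwise let
\[
G_i=\{g\in C:\varepsilon u_i/m<v_i(g)\le u_i\}.
\]
In a subset of $C$ that is feasible for $i$, the items outside $G_i$ are worth at most $\varepsilon u_i$ together. Test the agents with $G_i\ne\varnothing$ in increasing order of $|G_i|$. To test $i$, round the values in $G_i$ down to multiples of $\varepsilon u_i/|G_i|$, and find a subset of $G_i$ of least total size whose rounded value is at least $(1+\varepsilon)u_i$. The usual dynamic program over rounded values does this in $O(|G_i|^2/\varepsilon)$ operations, and its table entries are sizes of subsets. If the subset exists and is feasible, transfer it to $i$ and end the search. If not, every feasible subset of $G_i$ has true value below $(1+2\varepsilon)u_i$. When all tests fail, we thus have $\OPT_i(C)\le(1+3\varepsilon)u_i$ for every $i$, and we output the allocation.

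A successful test of agent $k$ multiplies $u_k$ by at least $1+\varepsilon$, while $g\in G_k$ requires $v_k(g)\le u_k<mv_k(g)/\varepsilon$. Each item therefore lies in $G_k$ during only $\Ot(m)$ successful tests of $k$. Hence the sum of $|G_k|$ over the successful tests of all agents is $\Ot(nm^2)$. By the order of testing, a search that ends with a successful test of $k$ costs $\Ot(nm+n|G_k|^2/\varepsilon)$ operations. Together with its extra scan, this is $\Ot(nm^2|G_k|)$, for a total of $\Ot(n^2m^4)$. The single-item transfers and the last search add $\Ot(n^2m^3)$.
\end{proof}

\section*{Declaration of Use of Generative AI}

The arguments and text of this paper were produced by Claude, an AI model developed by Anthropic.

\end{document}
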